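\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Powers of very general Jacobians]{Powers of very general Jacobians and the Teichm\"uller metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be very general in an irreducible family of curves of genus $g\geq 4$ that contains all hyperelliptic curves. De Gaay Fortman and Schreieder proved that a product of Jacobians can be isogenous to $(JX)^k$ only if it consists of $k$ copies of $JX$. We give a short proof of this theorem that involves no degeneration. It combines Royden's Schwarz lemma for Teichm\"uller space with an elementary computation on hyperelliptic curves.
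\end{abstract}

\maketitle

\section{Introduction}

All varieties below are complex. We write $\ca M_g$ for the moduli space of smooth curves of genus $g$, and $\ca A_g$ for that of principally polarized abelian varieties of dimension $g$. This note gives a new proof of the following result, which is \cite[Theorem 1.1]{GFS}.

\begin{theorem}[de Gaay Fortman--Schreieder]\label{thm:main}
Let $g\geq 4$, and let $X$ be a very general member of an irreducible subvariety $Z\subset \ca M_g$ that contains the hyperelliptic locus. Let $k,n\geq 1$, and let $C_1,\dots,C_n$ be smooth projective connected curves of positive genus such that $(JX)^k$ is isogenous to $JC_1\times\dots\times JC_n$. Then $n=k$ and every $C_i$ is isomorphic to $X$.
\end{theorem}

For $k=1$ and $Z=\ca M_g$ this goes back to Bardelli and Pirola \cite{BP}. Naranjo and Pirola \cite{NP} treated $k=1$ on the hyperelliptic locus, up to a gap that is closed in \cite{GFS}. The only earlier proof for arbitrary $k$ that we know of is the one in \cite{GFS}. It degenerates $X$ to nodal curves in four ways, studies the extension classes of the generalized Jacobians, and combines the results by lattice theory. It also depends on part of the theorem of Naranjo--Pirola, on a result of Lazarsfeld--Martin, on the work of Lu--Zuo on Shimura curves, and on Kneser's classification of unimodular lattices of small rank.

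The proof below needs none of these steps or results, and it quotes no statement from \cite{GFS}. Its external inputs are the Torelli theorems and classical Teichm\"uller theory, recalled in Sections \ref{sec:torelli} and \ref{sec:teich}. It is convenient to prove the theorem in the following form.

\begin{theorem}\label{thm:ppav}
Let $g\geq 4$, and let $A$ be a very general member of an irreducible closed subvariety $Z\subset \ca A_g$ that contains all hyperelliptic Jacobians. If $A^k$ is isogenous to $JC_1\times\dots\times JC_n$, with $k,n$ and $C_i$ as above, then $n=k$ and $JC_i\simeq A$ as principally polarized abelian varieties for all $i$.
\end{theorem}

This form also gives \cite[Theorem 1.2]{GFS} at once.

\begin{corollary}[de Gaay Fortman--Schreieder]\label{cor:nopower}
No positive power of a very general principally polarized abelian variety of dimension at least four is isogenous to a product of Jacobians. The same holds for the intermediate Jacobian of a very general cubic threefold.
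\end{corollary}

\subsection{Outline of the argument}
Let $T$ be the Teichm\"uller space of hyperelliptic curves $X_t$ of genus $g$. An isogeny as in Theorem \ref{thm:ppav} gives a family $(B_t)_{t\in T}$ of products of Jacobians, with $B_t$ isogenous to $(JX_t)^k$. After splitting this family into factors, we may assume that $B_t$ is the Jacobian of a smooth curve $C_t$ outside a subset of codimension at least two (Section \ref{sec:end}). There are then two cases.

\begin{enumerate}
\item \emph{The curve $C_t$ is hyperelliptic along some hypersurface} (Section \ref{sec:hyp}). The derivative of the period map then produces a map $\pi\colon C_t\to\mathbb P^1$ of degree $2k$. By moving two branch points of $X_t$ at a time, we find $k$ Weierstrass points of $C_t$ above each of the $2g+2$ branch points. Since $C_t$ has only $2kg+2$ Weierstrass points, we get $k=1$ and $C_t\simeq X_t$. This is the only step that needs $g\geq 4$ rather than $g\geq 3$.

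\item \emph{There is no such hypersurface} (Section \ref{sec:nonhyp}). Then $t\mapsto C_t$ extends to a holomorphic map from $T$ to the Teichm\"uller space of genus $kg$. By Royden's theorem, its codifferential does not increase the $L^1$-norm of quadratic differentials. The triangle inequality now gives $k=1$, and an average over the unitary group shows that $C_t$ is hyperelliptic. So this case does not occur.
\end{enumerate}

\subsection{Conventions}
Curves are smooth, projective and connected. Isomorphisms and products of principally polarized abelian varieties respect the polarizations; isogenies need not. A very general point is a point outside a countable union of proper Zariski closed subsets. The subsets of $\ca A_g$ that we exclude are defined over $\overline{\Q}$, so one may equally use geometric generic points, as in \cite{GFS}. A \emph{hypersurface} in a complex manifold is a non-empty connected locally closed complex submanifold of codimension one. Throughout, $g\geq 4$.

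\subsection{Acknowledgements of earlier work}
Several ideas used here come from elsewhere. Hain \cite{Hain} lifts families of Jacobians to families of curves after removing a subset of codimension two, and identifies a divisor of hyperelliptic fibres as the obstruction. An extension argument in Teichm\"uller space also occurs in recent work on the Coleman--Oort conjecture \cite{Chen}. The step $k=1$ in Section \ref{sec:nonhyp} is a variant of the multiplicity one argument for Teichm\"uller curves of McMullen and M\"oller, see \cite[Theorem 4.2]{McM} and \cite[Section 2]{Mol}.

Infinitesimal variations of Hodge structure were applied to isogenies of Jacobians in \cite{MNP}. According to \cite[Remark 4.2]{GFS}, Naranjo and Pirola can repair their proof for $k=1$ by such methods; we have not seen that argument. The form \eqref{eq:adjoint} below is an adjoint form in the sense of Collino--Pirola \cite{CP}, and it vanishes for the same reason as in \cite[Section 3]{NP}. Lemma \ref{lem:transfer} rests on an idea of \cite{BP} and is close to \cite[Lemmas 2.2 and 5.2]{GFS}.

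\section{Preliminaries}

We first recall the classical results that we use, and then set up the family $B_t$.

\subsection{Jacobians in families}\label{sec:torelli}
A principally polarized abelian variety is a product of indecomposable ones in a unique way \cite[Corollary 3.23]{CG}, and Jacobians are indecomposable. The following subsets of $\ca A_h$ are Zariski closed: the products of Jacobians, the decomposable locus, and the union of the decomposable locus with the hyperelliptic Jacobians (see e.g.\ \cite{MO}).

\begin{theorem}[Torelli, Oort--Steenbrink]\label{thm:torelli}
Consider a holomorphic family of principally polarized abelian varieties of dimension $h\geq 3$ over a simply connected complex manifold $S$. Assume that the fibres are all Jacobians of hyperelliptic curves, or all Jacobians of non-hyperelliptic curves. Then the family is the Jacobian of a holomorphic family of curves $\ca C\to S$.
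\end{theorem}

Indeed, the Torelli morphism of stacks is a locally closed immersion on the hyperelliptic locus, and on the complement it is an \'etale double cover of a locally closed substack; see \cite{OS} and \cite{Lan}.

Let $\ca C\to S$ be a family of curves and let $\xi$ be a tangent vector at $s\in S$. We view its Kodaira--Spencer class $\kappa(\xi)$ as a linear form on $H^0(C_s,2K_{C_s})$: if a Beltrami differential $\mu$ represents $\kappa(\xi)$, then $\kappa(\xi)(\sigma)=\int\mu\sigma$. The Gauss--Manin connection $\nabla$ and the cup product satisfy
\begin{equation}\label{eq:griffiths}
\langle\nabla_\xi\eta,\eta'\rangle=c\cdot\kappa(\xi)(\eta\eta')
\end{equation}
for relative holomorphic one-forms $\eta,\eta'$. Here $c\neq0$ is a universal constant, independent of the genus; see \cite[Chapter XI]{ACG}.

\subsection{Teichm\"uller spaces}\label{sec:teich}
Let $\ca T_h$ be the Teichm\"uller space of genus $h\geq2$; a general reference is \cite{Hub}. It is a Stein manifold \cite{BE}. Its cotangent space at a curve $C$ is $H^0(C,2K_C)$, with the norm $\|\sigma\|=\int_C|\sigma|$. For a holomorphic one-form $\eta$ we have $\|\eta^2\|=\frac i2\int_C\eta\wedge\bar\eta$. Royden \cite{Roy} proved that the dual norm is the infinitesimal Kobayashi metric of $\ca T_h$. We use this as follows, where $\Delta\subset\C$ is the unit disc.

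\begin{theorem}[Royden]\label{thm:royden}
If $f\colon\Delta\to\ca T_h$ is holomorphic, then $|f'(0)(\sigma)|\leq\|\sigma\|$ for every cotangent vector $\sigma$ at $f(0)$.
\end{theorem}

Let $T\subset\ca T_g$ be the fixed locus of a hyperelliptic involution, and let $X_t$ be the curve given by $t\in T$. The manifold $T$ is the Teichm\"uller space of the sphere with $2g+2$ marked points. It is contractible, and every hyperelliptic curve of genus $g$ occurs as some $X_t$. Its cotangent space at $t$ consists of the invariant quadratic differentials on $X_t$. If $\mu$ is an invariant Beltrami differential on $X_t$ with $\|\mu\|_\infty\leq1$, then the complex structures $s\mu$, $s\in\Delta$, define a holomorphic map $\Delta\to T$ whose tangent vector at $0$ is represented by $\mu$.

Given an equation
\begin{equation}\label{eq:X}
X_t\colon\quad y^2=(x-b_1)\cdots(x-b_{2g+2}),
\end{equation}
we identify $H^0(X_t,K_{X_t})$ with the space $V\subset\C[x]$ of polynomials of degree at most $g-1$, via $P\mapsto P\,dx/y$. Likewise, $R\mapsto R\,(dx/y)^2$ identifies the polynomials of degree at most $2g-2$ with the cotangent space of $T$ at $t$.

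\subsection{Abelian varieties isogenous to a power}
Let $H=\Z^{2g}$, with its standard symplectic form $\langle\,,\rangle$. A point $\tau$ of the Siegel space $\HH_g$ is a polarized Hodge structure of weight one on $H$. It defines a principally polarized abelian variety $A_\tau$ with $H^1(A_\tau,\Z)=H$.

\begin{definition}
A \emph{datum of rank $k$} consists of a $k$-dimensional $\Q$-vector space $W$, a positive definite symmetric bilinear form $q$ on $W$, and a lattice $\Lambda\subset H\otimes W$ of full rank on which $\langle\,,\rangle\otimes q$ is integral and unimodular. For $\tau\in\HH_g$, we denote by $B_\tau$ the principally polarized abelian variety with $H^1(B_\tau,\Z)=\Lambda\subset H^1(A_\tau,\Q)\otimes W$.
\end{definition}

Up to isomorphism there are countably many data.

\begin{lemma}\label{lem:transfer}
Let $\tau_0\in\HH_g$ satisfy $\End(A_{\tau_0})=\Z$.
\begin{enumerate}
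\item\label{it:exist} Every principally polarized abelian variety $B$ isogenous to $A_{\tau_0}^k$ is isomorphic to $B_{\tau_0}$ for some datum of rank $k$.
\item\label{it:split} If $B_{\tau_0}$ is decomposable, then there are two data of smaller rank such that $B_\tau\simeq B'_\tau\times B''_\tau$ for all $\tau\in\HH_g$.
\item\label{it:iso} If $B_{\tau_0}\simeq A_{\tau_0}$, then $B_\tau\simeq A_\tau$ for all $\tau\in\HH_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\tau_0$, every morphism of rational Hodge structures $H\otimes W\to H\otimes W'$ comes from a linear map $W\to W'$. It is therefore a morphism of Hodge structures at every $\tau$. This gives (\ref{it:iso}). Applied to the projectors of a decomposition of $B_{\tau_0}$, it shows that the datum is an orthogonal direct sum, which gives (\ref{it:split}).

For (\ref{it:exist}), write $H^1(B,\Q)=H\otimes W$ and put $\Lambda=H^1(B,\Z)$. The polarization is a morphism of Hodge structures $H\otimes W\to H\otimes W^\vee$, so it has the form $\langle\,,\rangle\otimes q$. By the Riemann relations, $q$ is symmetric and positive definite.
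\end{proof}

\begin{lemma}\label{lem:closed}
Fix a datum, and let $Y\subset\HH_g$ be the set of $\tau$ for which $B_\tau$ is a product of Jacobians. Then $Y$ is a closed analytic subset, and its image $\overline Y\subset\ca A_g$ is Zariski closed.
\end{lemma}

\begin{proof}
For a suitable basis of $W$ and some $N\geq3$, we have $NH^{k}\subset\Lambda\subset H^{k}$. Thus $B_\tau$ is the quotient of $A_\tau^k$ by a constant group of $N$-torsion points, and its polarization is induced by a constant matrix. Hence $\tau\mapsto B_\tau$ comes from an algebraic morphism $\ca A_{g,[N]}\to\ca A_{kg}$, where $\ca A_{g,[N]}$ is the moduli space with level $N$ structure. The lemma follows, since the products of Jacobians are closed in $\ca A_{kg}$ and $\ca A_{g,[N]}\to\ca A_g$ is finite.
\end{proof}

\subsection{Comparing the two families of curves}\label{sec:setup}
Fix a datum of rank $k$ and a symplectic trivialization $H^1(X_t,\Z)=H$ over $T$. We obtain a period map $t\mapsto\tau(t)$, and we write $B_t=B_{\tau(t)}$.

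Suppose that over a locally closed submanifold $S\subset T$, the family $(B_t)$ is the Jacobian of a family of curves $\ca C\to S$. An orthonormal basis of $W\otimes\R$ gives an isomorphism
\begin{equation}\label{eq:flat}
H^1(C_t,\R)=H^1(X_t,\R)^{k}\qquad(t\in S)
\end{equation}
that is flat and respects Hodge structures and cup products. We use it to write holomorphic one-forms on $C_t$ as $k$-tuples $\eta=(\omega_\nu)$ and $\eta'=(\omega'_\nu)$ of holomorphic one-forms on $X_t$. Then
\begin{equation}\label{eq:norm}
\|\eta^2\|=\sum_\nu\|\omega_\nu^2\|.
\end{equation}
Applying \eqref{eq:griffiths} to both families, we find for each vector $\xi$ tangent to $S$ at $t$ that
\begin{equation}\label{eq:ivhs}
\kappa(\xi)(\eta\eta')=\xi\Big(\sum_\nu\omega_\nu\omega'_\nu\Big),
\end{equation}
where $\kappa$ is the Kodaira--Spencer map of $\ca C$.

\section{Endomorphisms of hyperelliptic Jacobians}\label{sec:end}

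The next statement is a weak form of a theorem of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}. We derive it from a lemma that is needed again in Section \ref{sec:hyp}.

\begin{proposition}\label{prop:end}
Every hypersurface $D\subset T$ contains a point $t$ with $\End(JX_t)=\Z$.
\end{proposition}

\begin{lemma}\label{lem:linear}
Let $V_1,V_2\subset\C(x)$ be complex subspaces of dimension at least three, let $\ell_i\colon V_i\to\C(x)$ be $\C$-linear maps, and let $F\in\C(x)$. Assume that
\[
\ell_1(v_1)\,v_2-v_1\,\ell_2(v_2)\in\C F\qquad\text{for all }v_1\in V_1,\ v_2\in V_2.
\]
Then $\ell_1$ and $\ell_2$ are given by multiplication by one and the same rational function.
\end{lemma}

\begin{proof}
Let $v,v'\in V_1$ be non-zero. Requiring the displayed expression to vanish for $v_1=v$ and for $v_1=v'$ imposes at most two linear conditions on $v_2$. For a solution $v_2\neq0$ we get
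\[
\ell_1(v)/v=\ell_2(v_2)/v_2=\ell_1(v')/v'.
\]
So $\ell_1$ is multiplication by a rational function. By symmetry so is $\ell_2$, and the first equality shows that the two functions agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:end}]
The locus in $D$ where a given $\varepsilon\in\End(H)$ preserves the Hodge structure is closed and analytic. By Baire's theorem, it suffices to show that $\varepsilon$ is a scalar if this locus is all of $D$.

In that case the adjoint $\varepsilon^\dagger$ also preserves the Hodge structure along $D$, and we have $\langle\nabla_\xi(\varepsilon\omega),\omega'\rangle=\langle\nabla_\xi\omega,\varepsilon^\dagger\omega'\rangle$ for $\xi$ tangent to $D$. Fix $t\in D$, and let the polynomial $F$ span the conormal line of $D$ at $t$. By \eqref{eq:griffiths},
\[
\varepsilon(v)\,v'-v\,\varepsilon^\dagger(v')\in\C F\qquad\text{for all }v,v'\in V=H^{1,0}(X_t).
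\]
By Lemma \ref{lem:linear}, $\varepsilon$ and $\varepsilon^\dagger$ act on $V$ by the same rational function. This function is a constant $\lambda$, because $\varepsilon$ has an eigenvector in $V$. The action of $\varepsilon$ on $H^{0,1}(X_t)$ is dual to that of $\varepsilon^\dagger$ on $V$, so it is also given by $\lambda$. Hence $\varepsilon=\lambda$.
\end{proof}

\section{Moving the branch points}\label{sec:hyp}

We keep the notation of Section \ref{sec:setup} and treat the first case of the outline.

\begin{proposition}\label{prop:hyp}
Let $D\subset T$ be a hypersurface such that $B_t$ is the Jacobian of a hyperelliptic curve $C_t$ for every $t\in D$. Then $k=1$, and $C_t\simeq X_t$ for every $t\in D$.
\end{proposition}

The statement is local on $D$, so by Theorem \ref{thm:torelli} we may assume that the $C_t$ form a family as in Section \ref{sec:setup}. Fix $t\in D$ and an equation \eqref{eq:X}. Put $C=C_t$, and let $\iota$ be its hyperelliptic involution. By \eqref{eq:flat} we have $H^0(C,K_C)=V^k$. Let $\eta_\nu$ be the one-form on $C$ that corresponds to the standard basis vector $e_\nu\in\C^k\subset V^k$.

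\begin{lemma}\label{lem:pi}
There is an $\iota$-invariant map $\pi\colon C\to\mathbb P^1$ of degree $2k$ such that, for all $P\in V$ and all $\nu$, the vector $Pe_\nu\in V^k$ corresponds to the one-form $P(\pi)\,\eta_\nu$.
\end{lemma}

\begin{lemma}\label{lem:weierstrass}
Let $p\in C$ be a point with $\pi(p)\in\{b_1,\dots,b_{2g+2}\}$. Then $p$ is a Weierstrass point, and $\pi$ has multiplicity at most two at $p$.
\end{lemma}

These two lemmas give the proposition by a count.

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Each fibre $\pi^{-1}(b_i)$ contains at least $k$ Weierstrass points. Since $C$ has genus $kg$, we get $k(2g+2)\leq2kg+2$, so $k=1$. Then $\pi$ is the hyperelliptic double cover of $C$, and its branch points are $b_1,\dots,b_{2g+2}$. Hence $C\simeq X_t$.
\end{proof}

\subsection{Construction of the map to the line}

\begin{proof}[Proof of Lemma \ref{lem:pi}]
Put $L=\C(x)$, and write $u\cdot u'=\sum u_\nu u'_\nu$ for $u,u'\in L^k$. Let $F$ span the conormal line of $D$ at $t$. The space $U=H^0(C,K_C)=V^k$ has a basis $u_0,zu_0,\dots,z^{kg-1}u_0$, where $z$ is a function of degree two on $C$. Let $U'\subset U$ be the hyperplane spanned by all but the last of these forms, so that $zU'\subset U$. For $u,u'\in U'$, the quadratic differentials $(zu)u'$ and $u(zu')$ on $C$ coincide. Hence \eqref{eq:ivhs} gives
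\begin{equation}\label{eq:selfadjoint}
(zu)\cdot u'-u\cdot(zu')\in\C F\qquad\text{for all }u,u'\in U'.
\end{equation}

\emph{Step 1: there is a matrix $\rho\in\mathrm M_k(L)$ with $zu=\rho u$ for all $u\in U'$.}
The spaces $V_i=\{v\in V\mid ve_i\in U'\}$ have dimension at least $g-1\geq3$. For $v\in V_i$ and $v'\in V_j$, equation \eqref{eq:selfadjoint} reads
\[
\big(z(ve_i)\big)_j\,v'-v\,\big(z(v'e_j)\big)_i\in\C F .
\]
By Lemma \ref{lem:linear}, there is a symmetric matrix $\rho\in\mathrm M_k(L)$ with $z(ve_i)=\rho(ve_i)$ for all $i$ and all $v\in V_i$. Now let $u\in U'$ be arbitrary. Taking $u'\in V_je_j$ in \eqref{eq:selfadjoint} and using the symmetry of $\rho$, we get $(zu-\rho u)_j\,V_j\subset\C F$. As $\dim V_j>1$, this forces $zu=\rho u$.

\emph{Step 2: $x$ is a rational function of $z$.}
Let $w$ be an indeterminate, and consider the $L$-linear map
\[
L[w]\longrightarrow L^k,\qquad R\longmapsto R(\rho)\,u_0 .
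\]
By Step 1, it sends $w^i$ to $z^iu_0$ for $i<kg$. Its image thus contains $V^k$, so it is surjective. It identifies $L^k$ with an algebra $E=L[w]/(m)$, in such a way that $V^k$ lies in the image of $\C[w]$.

The polynomial $m$ has no root in $\C$. Indeed, evaluation at such a root would be a non-zero $L$-linear form $\ell$ on $L^k$ with $\ell(V^k)\subset\C$. But then $\ell(e_\nu)$ and $x\,\ell(e_\nu)$ are both constant, so $\ell(e_\nu)=0$ for all $\nu$. It follows that every non-zero element of $\C[w]$ is a unit in $E$, so that $E$ contains the field $\C(w)$. The vectors $e_1$ and $xe_1$ are represented by non-zero polynomials $R_0,R_1\in\C[w]$. Hence $x=R_1/R_0$ lies in $\C(w)$, and $E=\C(w)$.

We have obtained an isomorphism of $L^k$ with the space $\C(z)\,u_0$ of meromorphic forms on $C$. It extends the identification $V^k=H^0(C,K_C)$, and it turns multiplication by $x$ into multiplication by $\pi=R_1(z)/R_0(z)$. Finally, $[\C(z):\C(\pi)]=\dim_LL^k=k$, so $\pi$ has degree $2k$ on $C$.
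\end{proof}

\subsection{The fibres above the branch points}

\begin{proof}[Proof of Lemma \ref{lem:weierstrass}]
Let $\pi(p)=b_i$.

\emph{Step 1: an arc in $D$.}
Near $(b_1,\dots,b_{2g+2})$, equation \eqref{eq:X} defines a submersion from $\C^{2g+2}$ to $T$. The preimage of $D$ is a hypersurface, with tangent space $\sum c_l\,db_l=0$, say. Translating all branch points does not change the curve, so $\sum c_l=0$. Hence $c_j\neq0$ for some $j\neq i$. This hypersurface therefore contains a holomorphic arc $(b_l(s))_{s\in\Delta}$ with $b_l(0)=b_l$, with $b_i'(0)=1$, and with $b_l'(0)=0$ for $l\neq i,j$. Differentiating at $s=0$ with $x$ fixed, we get
\begin{equation}\label{eq:r}
\frac{d}{ds}\Big(\frac{P\,dx}{y}\Big)=r\,\frac{P\,dx}{y}\quad(P\in V),\qquad\text{where}\quad r=\frac12\Big(\frac1{x-b_i}+\frac{b_j'(0)}{x-b_j}\Big).
\end{equation}

Let $\ca C\to\Delta$ be the family of hyperelliptic curves over this arc, with central fibre $C$. By \eqref{eq:flat}, each element of $V^k$ defines a relative holomorphic one-form on $\ca C$. Lemma \ref{lem:pi} applies to every fibre. The maps $\pi$ on the fibres form a meromorphic function on $\ca C$, namely the ratio of the forms $xe_1$ and $e_1$.

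Let $\partial$ be the meromorphic vector field on $\ca C$ with $\partial s=1$ and $\partial\pi=0$. It is $\iota$-invariant, and regular at all but finitely many points of $C$. For a relative holomorphic one-form $\alpha$, let $\dot\alpha$ be the restriction to $C$ of its Lie derivative along $\partial$. In local coordinates $(\zeta,s)$ at any point of $C$, write $\partial=\partial_s+\theta\,\partial_\zeta$ and $\alpha=a\,d\zeta$. Then
\begin{equation}\label{eq:local}
\dot\alpha=(\partial_sa)\,d\zeta+d(a\theta)\qquad\text{on }C.
\end{equation}
So $\dot\alpha$ is a meromorphic form without residues. Transporting cycles along $\partial$ shows that its periods are the derivatives of the periods of $\alpha$.

\emph{Step 2: we have $\dot\eta=r(\pi)\,\eta$ for all $\eta\in V^k$.}
Fix $\nu$. Put $P_0=(x-b_i)(x-b_j)$, a polynomial independent of $s$, and let $\alpha=P_0(\pi)\,\eta_\nu$. Since $g\geq4$, the four polynomials $P_0$, $xP_0$, $rP_0$ and $xrP_0$ lie in $V$. In particular, $\alpha$ and $\pi\alpha$ are relative holomorphic forms, and $r(\pi)\alpha$ and $r(\pi)\pi\alpha$ are holomorphic on $C$. By \eqref{eq:r} and the flatness of \eqref{eq:flat}, the last two forms represent the Gauss--Manin derivatives of the first two. As $\partial\pi=0$, there are thus meromorphic functions $\phi,\psi$ on $C$ with
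\begin{equation}\label{eq:exact}
d\phi=\dot\alpha-r(\pi)\alpha,\qquad d\psi=\pi\big(\dot\alpha-r(\pi)\alpha\big).
\end{equation}
Both right hand sides are anti-invariant under $\iota$, so we may take $\phi$ and $\psi$ anti-invariant. By \eqref{eq:local}, applied to $\alpha$ and to $\pi\alpha$, the local functions $\phi-a\theta$ and $\psi-\pi a\theta$ are holomorphic. Therefore
\begin{equation}\label{eq:adjoint}
\phi\,\pi\alpha-\psi\,\alpha=(\phi-a\theta)\,\pi\alpha-(\psi-\pi a\theta)\,\alpha
\end{equation}
is a holomorphic one-form on $C$. It is $\iota$-invariant, hence zero, and so $\psi=\pi\phi$. As $d\psi=\pi\,d\phi$ by \eqref{eq:exact}, we get $\phi\,d\pi=0$. Thus $\phi=0$ and $\dot\alpha=r(\pi)\alpha$. Since $\partial\pi=0$, the same identity holds for $P(\pi)\,\eta_\nu$ for every $P\in V$. These forms, for varying $\nu$, span $V^k$.

\emph{Step 3: comparison of poles.}
Put $n_p=2$ if $p$ is a Weierstrass point, and $n_p=1$ otherwise. Choose $\eta,\eta'\in V^k$ whose restrictions to $C$ have orders $0$ and $n_p$ at $p$. The function $f=\eta'/\eta$ is holomorphic on $\ca C$ near $p$. By Step 2, the function $\partial f=\partial_sf+\theta\,\partial_\zeta f$ vanishes on $C$. Hence $\theta|_C$ has a pole of order at most $n_p-1$ at $p$. By \eqref{eq:local}, the form $\dot\eta$ is regular at $p$ if $n_p=1$, and has at most a double pole if $n_p=2$.

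On the other hand, $r$ has a simple pole at $b_i$. So $\dot\eta=r(\pi)\,\eta$ does have a pole at $p$, and its order is the multiplicity of $\pi$ at $p$. Both assertions follow.
\end{proof}

\section{Non-hyperelliptic fibres and the Teichm\"uller metric}\label{sec:nonhyp}

Still in the notation of Section \ref{sec:setup}, we now exclude the second case of the outline.

\begin{proposition}\label{prop:nonhyp}
There is no closed analytic subset $\Sigma\subset T$, empty or of codimension at least two, such that $B_t$ is the Jacobian of a non-hyperelliptic curve for all $t\notin\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ exists. Then $S=T\setminus\Sigma$ is simply connected, so Theorem \ref{thm:torelli} gives a family of curves $\ca C\to S$ as in Section \ref{sec:setup}. A marking of one fibre yields a holomorphic map $\Phi\colon S\to\ca T_{kg}$. The Stein manifold $\ca T_{kg}$ embeds as a closed submanifold in some $\C^N$. By Riemann's second extension theorem, $\Phi$ therefore extends to a holomorphic map $T\to\ca T_{kg}$.

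Fix $t\in S$, and put $X=X_t$ and $C=C_t$. By \eqref{eq:ivhs}, the codifferential of $\Phi$ at $t$ satisfies $\Phi^*(\eta\eta')=\sum\omega_\nu\omega'_\nu$ for $\eta=(\omega_\nu)$ and $\eta'=(\omega'_\nu)$. We claim that
\begin{equation}\label{eq:contract}
\|\Phi^*\sigma\|\leq\|\sigma\|\qquad\text{for all }\sigma\in H^0(C,2K_C).
\end{equation}
We may assume $\Phi^*\sigma\neq0$. Then $\mu=|\Phi^*\sigma|/\Phi^*\sigma$ is an invariant Beltrami differential of norm one on $X$, so it defines a disc $\Delta\to T$. Theorem \ref{thm:royden}, applied to the composition of this disc with $\Phi$, gives $\|\Phi^*\sigma\|=\int_X\mu\,\Phi^*\sigma\leq\|\sigma\|$.

Assume first that $k\geq2$. Take a non-zero holomorphic one-form $\omega$ on $X$, and put $\eta=(\omega,0,\dots,0)$ and $\eta'=(0,\omega,0,\dots,0)$. By \eqref{eq:contract} and \eqref{eq:norm},
\[
\|\eta^2+\eta'^2\|\geq\|2\omega^2\|=\|\eta^2\|+\|\eta'^2\|.
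\]
So the triangle inequality $|\eta^2+\eta'^2|\leq|\eta^2|+|\eta'^2|$ is an equality at every point of $C$. The meromorphic function $(\eta'/\eta)^2$ is then real-valued, hence constant. This is impossible, as $\eta$ and $\eta'$ are linearly independent.

Assume now that $k=1$. Let $\underline\omega=(\omega_1,\dots,\omega_g)$ be the basis $\omega_j=x^{j-1}dx/y$ of $H^0(X,K_X)$, and let $\underline\eta=(\eta_1,\dots,\eta_g)$ be the corresponding basis of $H^0(C,K_C)$. Let $Q$ be a quadratic form on $\C^g$. By \eqref{eq:contract},
\begin{equation}\label{eq:gamma}
\|Q(\gamma\,\underline\omega)\|\leq\|Q(\gamma\,\underline\eta)\|\qquad\text{for all }\gamma\in\mathrm U(g).
\end{equation}
The unitary group acts transitively on the unit sphere. Hence there is a constant $c_Q$ with $\int_{\mathrm U(g)}|Q(\gamma v)|\,d\gamma=c_Q\sum|v_j|^2$ for all $v\in\C^g$, where $d\gamma$ is the Haar measure. By Fubini's theorem, the two sides of \eqref{eq:gamma} have integrals $c_Q\sum\|\omega_j^2\|$ and $c_Q\sum\|\eta_j^2\|$ over $\mathrm U(g)$. These agree by \eqref{eq:norm}. Both sides are continuous in $\gamma$, so \eqref{eq:gamma} is an equality for all $\gamma$.

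In particular, $Q(\underline\omega)=0$ implies $Q(\underline\eta)=0$. Thus $\eta_{j-1}\eta_{j+1}=\eta_j^2$ for $1<j<g$, and the canonical image of $C$ is a rational normal curve. This contradicts the assumption that $C$ is not hyperelliptic.
\end{proof}

\section{Proof of the main theorem}

The three preceding sections combine to the following statement.

\begin{proposition}\label{prop:key}
In the notation of Section \ref{sec:setup}, assume that $B_t$ is a product of Jacobians for all $t\in T$. Then $B_\tau\simeq A_\tau^k$ for all $\tau\in\HH_g$.
\end{proposition}

\begin{proof}
We use induction on $k$. Suppose that $B_t$ is decomposable for some $t$ with $\End(JX_t)=\Z$. By Lemma \ref{lem:transfer}(\ref{it:split}), the whole family is then a product of two families given by data of smaller rank. Over $T$, their fibres are products of Jacobians, by uniqueness of the decomposition into indecomposable factors. So the induction hypothesis gives the result.

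Suppose now that there is no such $t$. By Proposition \ref{prop:end}, the closed analytic set $\Sigma_0\subset T$ where $B_t$ is decomposable contains no hypersurface. Outside $\Sigma_0$, each $B_t$ is the Jacobian of a curve. Let $\Sigma$ be the union of $\Sigma_0$ and the locus where this curve is hyperelliptic. This is a closed analytic set, and by Proposition \ref{prop:nonhyp} it has a component of codimension at most one. Hence $\Sigma\setminus\Sigma_0$ contains a hypersurface $D$. By Proposition \ref{prop:hyp}, we have $k=1$ and $B_t\simeq JX_t$ for all $t\in D$. By Proposition \ref{prop:end}, some $t\in D$ satisfies $\End(JX_t)=\Z$, and Lemma \ref{lem:transfer}(\ref{it:iso}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ppav}]
The locus in $\ca A_g$ where the endomorphism ring is larger than $\Z$ is a countable union of closed subvarieties. By Proposition \ref{prop:end}, none of them contains $Z$. There are also only countably many closed sets $\overline Y$ as in Lemma \ref{lem:closed}, for data of all ranks. Since $A$ is very general in $Z$, we thus have $\End(A)=\Z$, and each $\overline Y$ that contains $A$ contains $Z$.

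Write $A=A_{\tau_0}$. By Lemma \ref{lem:transfer}(\ref{it:exist}), there is a datum of rank $k$ with $B_{\tau_0}\simeq JC_1\times\dots\times JC_n$. The associated set $\overline Y$ contains $A$, hence $Z$, hence all hyperelliptic Jacobians. So $T$ is the union of the closed analytic sets $\{t\mid\gamma\,\tau(t)\in Y\}$ for $\gamma\in\mathrm{Sp}(H)$. By Baire's theorem, one of them equals $T$. After changing the trivialization of $H^1(X_t,\Z)$ by this $\gamma$, Proposition \ref{prop:key} applies and gives
\[
JC_1\times\dots\times JC_n\simeq A^k
\]
as principally polarized abelian varieties. All factors on both sides are indecomposable. Therefore $n=k$ and $JC_i\simeq A$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Jacobian $JX$ is a very general point of the closure of the image of $Z$ in $\ca A_g$. Theorem \ref{thm:ppav} gives $n=k$ and isomorphisms $JC_i\simeq JX$ of principally polarized abelian varieties. By the Torelli theorem, $C_i\simeq X$ for all $i$.
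\end{proof}

\section{Very general abelian varieties and cubic threefolds}

It remains to deduce the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:nopower}]
Let $Z$ be either $\ca A_g$, or the closure in $\ca A_5$ of the locus of intermediate Jacobians of smooth cubic threefolds. In both cases $Z$ contains all hyperelliptic Jacobians; in the second case this is a theorem of Collino \cite{Col}. If a power of a very general $A\in Z$ were isogenous to a product of Jacobians, then $A$ would be a Jacobian by Theorem \ref{thm:ppav}. This is false in the first case because $\dim\ca M_g<\dim\ca A_g$, and in the second case by the theorem of Clemens and Griffiths \cite{CG}.
\end{proof}

\end{document}
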